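\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
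\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Traces of Hecke operators and unramified local $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oi, Sakamoto and Tamori expressed the semisimple local $L$-function of a parahoric-spherical representation through characteristic polynomials of Hecke operators on a principal series.
We give a short proof of their theorem for an arbitrary connected reductive group.
The proof finds the traces of all powers of the Hecke operator by counting cosets in one unipotent group.
It uses neither the structure of the Iwahori--Hecke algebra nor Jacquet modules.
\end{abstract}

\maketitle

\tableofcontents

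\section{Introduction}\label{sec:intro}

Let $\G$ be a connected reductive group over a non-archimedean local field $F$ with residue field of order $q$.
The local $L$-function of an unramified representation of $\G(F)$ is defined by a determinant on the side of the dual group.
Oi, Sakamoto and Tamori \cite{OST} showed that it is also given by determinants of Hecke operators on spaces of parahoric-fixed vectors.
Our purpose is to derive their formula by a direct count.

The method is already visible for $\GL_2$.
Let $V_\chi$ be the principal series of an unramified character $\chi=\chi_1\otimes\chi_2$, let $B$ be the upper triangular subgroup, and let $J$ be the standard Iwahori subgroup.
Put
\[
t=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
w_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The powers of the operator $\mcT=[JtJ]$ on $V_\chi^J$ are
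\[
(\mcT^nf)(g)=\sum_{x\in\mfp^{-n}/\mcO}f\bigl(gt^nu(x)\bigr).
\]
The space $V_\chi^J$ has a basis of two functions, supported on $BJ$ and on $Bw_0J$.
All $q^n$ elements $u(x)$ lie in $BJ$, whereas $w_0u(x)$ lies in $Bw_0J$ only for $x\in\mcO$.
So the diagonal entries of $\mcT^n$ are $q^n(q^{-1/2}\chi_1(\varpi))^n$ and $(q^{1/2}\chi_2(\varpi))^n$.
This gives $\tr(\mcT^n)$ for every $n$.
It follows that the eigenvalues of $q^{-1/2}\mcT$ are the Satake parameters $\chi_1(\varpi)$ and $\chi_2(\varpi)$.

We state the general result here for split $\G$, with split maximal torus $\bfT$ and Borel subgroup $\bfB\supset\bfT$.
Let $W$ be the Weyl group and $\rho$ half the sum of the positive roots.
A dominant cocharacter $\mu$ determines a parahoric subgroup $J_\mu$ (Section \ref{subsec:lemmas}).
Let $\mathbbm{1}_\mu$ be $\vol(J_\mu)^{-1}$ times the characteristic function of $J_\mu\mu(\varpi)J_\mu$.

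\begin{thm}[{\cite[Theorem 1.1]{OST}; see Theorem \ref{thm:L} and Remark \ref{rem:split}}]\label{thm:intro}
Suppose that the irreducible unramified representation $\pi$ is a subquotient of the normalized principal series $(I_\chi,V_\chi)$ of an unramified character $\chi$.
Let $r$ be a finite-dimensional algebraic representation of $\hat\G$, with set of dominant weights $\mcP^+(r)$ and weight multiplicities $m_\mu$.
Then
\[
L(s,\pi,r)=\prod_{\mu\in\mcP^+(r)}
\det\bigl(1-q^{-(s+\langle\rho,\mu\rangle)}I_\chi(\mathbbm{1}_\mu)\,\big\vert\,V_\chi^{J_\mu}\bigr)^{-m_\mu}.
\]
\end{thm}

The case of the spin $L$-function of $\GSp_4$ goes back to Taylor \cite[Section 2.4]{Tay}.
The full theorem \cite[Theorem 4.8]{OST} allows any connected reductive $\G$, any parahoric-spherical $\pi$ and any representation $r$ of the $L$-group.
That is the statement proved below.
We also find that the normalizing operator $A_\lambda$ which occurs in it is always a scalar; in \cite{OST} this is noted for groups split over an unramified extension.

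Here is the plan of the proof.
For $w\in W$, let $f_w\in V_\chi^{J_\mu}$ be the function supported on $BwJ_\mu$ with $f_w(w)=1$.

\begin{prop}[Proposition \ref{prop:diagonal}]\label{prop:intro}
For all $w\in W$ and $n\geq1$,
\[
\bigl(I_\chi(\mathbbm{1}_\mu)^nf_w\bigr)(w)=\Bigl(q^{\langle\rho,\mu\rangle}\chi\bigl((w\mu)(\varpi)\bigr)\Bigr)^n.
\]
\end{prop}

As for $\GL_2$, the left-hand side is a character value times a sum of zeros and ones, and the number of ones is the index of one compact unipotent group in another.
Summing over the double cosets gives the traces of all powers, hence the characteristic polynomial.
The off-diagonal entries never have to be examined.
The $L$-function is then computed from traces in the same way.

We compare this with the earlier arguments.
The proof in \cite{OST} triangulates the operator.
The first version of that paper did so for split groups with a Chevalley basis.
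The later version, which follows a suggestion of Haines, runs an induction along the Bruhat order using the Bernstein and Iwahori--Matsumoto relations.
It then passes to a dual basis and descends from Iwahori level to parahoric level.

The shortest other route known to us goes through Jacquet modules.
Extending results of Casselman \cite{Cas95}, Miyauchi and Yamauchi \cite[Theorem 2.1 and Proposition 2.3]{MY} identify parahoric-fixed vectors with fixed vectors in a Jacquet module.
Under this identification, the Hecke operator of a positive central element of the Levi subgroup becomes a multiple of the action of that element.
The geometric lemma \cite[2.12]{BZ} then yields the eigenvalues; see \cite[Lemma 3.1]{DJR} for a case with $\G=\GL_{2n}$.
Besides the structure of parahoric subgroups, this route needs Jacquet's surjectivity lemma, the injectivity of the Jacquet map on fixed vectors, and the geometric lemma.
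Here these three results are replaced by Lemma \ref{lem:factor} (2) and Lemma \ref{lem:index}, each proved in a few lines.

Several of our ingredients are classical.
The factorization in Lemma \ref{lem:factor} (1) and the formula \eqref{eq:power} for the powers of the operator are standard (cf.\ \cite[Sections 1.4, 1.5 and 4.1]{Cas95} and \cite[Section 2]{MY}); we include their proofs.
The modulus in Lemma \ref{lem:index} is the one familiar from the geometric lemma.
The idea of taking traces of contracting double cosets appears in Casselman's work on characters \cite{Cas77}, and our sum over $W$ has the shape of van Dijk's formula for induced characters \cite{vD}.
The grouping of weights in Section \ref{subsec:L} is that of \cite{OST}.
None of the results of these papers is assumed.

\subsection*{Notations and conventions}

The ring of integers of $F$ is $\mcO$, with maximal ideal $\mfp=\varpi\mcO$, and $\val_F(\varpi)=1$.
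The Weil group is $W_F$, its inertia subgroup is $I_F$, and $\Frob\in W_F$ is a geometric Frobenius element.
Algebraic groups over $F$ are written in boldface and their groups of $F$-points in italics.
Numbers of statements in \cite{OST,MY,DJR} refer to the arXiv versions.
For an endomorphism $\gamma$ of a finite-dimensional complex vector space, we use the identity of formal power series
\begin{equation}\label{eq:newton}
\det(1-X\gamma)=\exp\Bigl(-\sum_{n\geq1}\tr(\gamma^n)\frac{X^n}{n}\Bigr).
\end{equation}

\section{Root subgroups and parahoric subgroups}\label{sec:parahoric}

\subsection{Basic structure theory}\label{subsec:structure}

From now on $\G$ is any connected reductive group over $F$.
Let $\bfA$ be a maximal split torus, $\bfM$ its centralizer, and $\bfP=\bfM\bfN$ a minimal parabolic subgroup.
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the relative root system, $\Phi_\red$ the set of indivisible roots, and $W$ the Weyl group.
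For $\alpha\in\Phi$, let $d_\alpha$ be the dimension of the root space $\mfg_\alpha$, and put
\[
\rho:=\frac12\sum_{\alpha\in\Phi^+}d_\alpha\alpha.
\]
For $\alpha\in\Phi_\red$, the root subgroup $\mathbf{U}_\alpha$ has Lie algebra $\mfg_\alpha\oplus\mfg_{2\alpha}$.

Let $M_1$ be the kernel of the Kottwitz homomorphism \cite[Section 7.7]{Kot}
\[
\kappa_M\colon M\twoheadrightarrow\Lambda_M:=X^*(Z(\hat\bfM)^{I_F})^{\Frob}.
\]
The abelian group $\Lambda_M\cong M/M_1$ is finitely generated, possibly with torsion, and $W$ acts on it by conjugation.
For $\mu\in\Lambda_M$, let $\ul\mu\in M$ be any lift.
Define $\bar\mu\in X_*(\bfA)\otimes\R$ by requiring $\langle\xi|_{\bfA},\bar\mu\rangle=\val_F\xi(\ul\mu)$ for all $F$-rational characters $\xi$ of $\bfM$.
The map $\mu\mapsto\bar\mu$ is $W$-equivariant.
We abbreviate $\langle\alpha,\bar\mu\rangle$ to $\langle\alpha,\mu\rangle$, and call $\mu$ \emph{dominant} if $\langle\alpha,\mu\rangle\geq0$ for all $\alpha\in\Phi^+$.

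Fix a special point in the apartment of $\bfA$.
It determines a parahoric subgroup $K$ and decreasing filtrations $\{U_{\alpha,x}\}_{x\in\R}$ of the groups $U_\alpha$, with $U_{\alpha,0}\subset K$.
The index $0+$ stands for a sufficiently small positive number.
Let $I\subset K$ be the Iwahori subgroup corresponding to $\Phi^+$.
We use the following standard facts.

\begin{itemize}
\item[(S1)]
For $\alpha\in\Phi_\red$ we have $\ul\mu\,U_{\alpha,x}\,\ul\mu^{-1}=U_{\alpha,x+\langle\alpha,\mu\rangle}$, and the reflection $s_\alpha$ has a representative in $\langle U_{\alpha,0},U_{-\alpha,0}\rangle$ (\cite[6.2.10]{BT1}, \cite[1.4 and 1.9]{Tit}).

\item[(S2)]
With the factors of each product taken in any order,
\[
N=\prod_{\alpha\in\Phi^+_\red}U_\alpha,\qquad
N\cap K=\prod_{\alpha\in\Phi^+_\red}U_{\alpha,0},\qquad
I=(N\cap K)\,M_1\prod_{\alpha\in\Phi^-_\red}U_{\alpha,0+},
\]
and each element has a unique such expression (\cite[21.9]{Bor91}, \cite[3.1.1]{Tit}, \cite[5.2.4]{BT2}).

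\item[(S3)]
We have $G=\bigcup_{w\in W}PwI$ (\cite[7.3.1]{BT1}, \cite[Lemma 4.61]{Hai14}) and $P\cap K=M_1(N\cap K)$ (\cite[Lemma 4.2.1 and Corollary 9.1.2]{HR}).

\item[(S4)]
Each $W$-orbit in $X_*(\bfA)\otimes\R$ contains exactly one dominant vector.
The stabilizer of a vector is generated by the reflections $s_\alpha$ that fix it (\cite[Section 1.12]{Hum}).
\end{itemize}

By (S1), each $w\in W$ has a representative in $K$.
We fix one and denote it by $w$ as well.

\subsection{Two lemmas on parahoric subgroups}\label{subsec:lemmas}

Fix a dominant $\mu\in\Lambda_M$ and put $t:=\ul\mu$.
The parahoric subgroup $J=J_\mu$ is generated by $M_1$ and the groups
\begin{equation}\label{eq:generators}
U_{\alpha,0}\quad(\langle\alpha,\mu\rangle\geq0),\qquad
U_{\alpha,0+}\quad(\langle\alpha,\mu\rangle<0),
\end{equation}
where $\alpha\in\Phi_\red$.
Equivalently, by (S2), it is generated by $I$ and the $U_{\alpha,0}$ with $\langle\alpha,\mu\rangle=0$.
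In particular $I\subset J\subset K$.

Let $Q=LU$ be the parabolic subgroup containing $P$ for which $L$ has the roots with $\langle\alpha,\mu\rangle=0$ and $U$ has those with $\langle\alpha,\mu\rangle>0$.
The opposite parabolic subgroup $\ol Q$ contains $M$ and all $U_\alpha$ with $\langle\alpha,\mu\rangle\leq0$, and $U\cap\ol Q=\{1\}$.
By (S2),
\[
U^{(0)}:=U\cap K=\prod_{\langle\alpha,\mu\rangle>0}U_{\alpha,0}=U\cap I=U\cap J.
\]
Put $U^{(n)}:=t^{-n}U^{(0)}t^n$.
By (S1), these compact open subgroups of $U$ increase with $n$.
For $w\in W$, let $Y_w$ be the unipotent group attached to the closed set of roots
\[
\Psi_w:=\{\alpha\in\Phi\mid\langle\alpha,\mu\rangle>0,\ w\alpha\in\Phi^+\}.
\]
It is normalized by $M$ and contained in $U\cap w^{-1}Nw$.

\begin{lem}\label{lem:factor}
\begin{enumerate}
\item
There is a subgroup $H\subset\ol Q$ such that $t^{-1}Ht\subset H$ and $J=U^{(0)}H=HU^{(0)}$.
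\item
Let $w\in W$ and $u\in U$. If $wu\in PwJ$, then $u\in Y_wU^{(0)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H$ be generated by $M_1$ and the groups in \eqref{eq:generators} with $\langle\alpha,\mu\rangle\leq0$.
Then $H\subset J\cap\ol Q$, and $t^{-1}Ht\subset H$ by (S1).
Listing the roots with $\langle\alpha,\mu\rangle>0$ first in (S2) gives $I\subset U^{(0)}H$.
Hence $U^{(0)}H=IH$ is stable under left multiplication by $I$.
It is also stable under left multiplication by $U_{\alpha,0}$ when $\langle\alpha,\mu\rangle=0$, because this group lies in $H$ and normalizes $U\cap K$.
Therefore $U^{(0)}H=J$.
Taking inverses gives $HU^{(0)}=J$.

(2) By (S2), $w^{-1}Nw$ is the product of its root subgroups in any order.
Listing the roots in $\Psi_w$ first gives $w^{-1}Pw\subset Y_w\ol Q$.
Together with (1), this yields
\[
u\in w^{-1}Pw\cdot HU^{(0)}\subset Y_w\,\ol Q\,U^{(0)}.
\]
Write $u=yhu_0$ accordingly.
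Then $h=y^{-1}uu_0^{-1}\in U\cap\ol Q=\{1\}$.
\end{proof}

\begin{lem}\label{lem:index}
For $w\in W$ and $n\geq0$, we have
\[
[Y_w\cap U^{(n)}:Y_w\cap U^{(0)}]=q^{n\langle\rho,\mu+w\mu\rangle}.
\]
\end{lem}

\begin{proof}
Since $Y_w\cap U^{(n)}=t^{-n}(Y_w\cap U^{(0)})t^n$, the index is the factor by which $y\mapsto t^{-n}yt^n$ multiplies Haar measure on $Y_w$.
This is the absolute value of the determinant of $t^{-n}$ on $\bigoplus_{\alpha\in\Psi_w}\mfg_\alpha$.
The determinant on $\mfg_\alpha$ is a rational character of $\bfM$ that restricts to $d_\alpha\alpha$ on $\bfA$.
So the index is $q^{ne}$, where
\[
e=\sum_{\alpha\in\Psi_w}d_\alpha\langle\alpha,\mu\rangle
=\sum_{\alpha\in\Phi^+\cap w^{-1}\Phi^+}d_\alpha\langle\alpha,\mu\rangle
=\langle\rho+w^{-1}\rho,\mu\rangle.
\]
The second equality holds because $\mu$ is dominant.
The third holds because the positive roots outside $w^{-1}\Phi^+$ cancel in $\rho+w^{-1}\rho$.
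\end{proof}

\section{Hecke traces on the unramified principal series}\label{sec:Hecke}

\subsection{Diagonal entries of the powers}\label{subsec:diagonal}

Let $\chi$ be a weakly unramified character of $M$, that is, a homomorphism $M/M_1\cong\Lambda_M\to\C^\times$.
The normalized principal series $V_\chi$ is the space of smooth functions $f\colon G\to\C$ that are left invariant under $M_1N$ and satisfy
\begin{equation}\label{eq:induction}
f(\ul\nu\,g)=q^{-\langle\rho,\nu\rangle}\chi(\nu)f(g)\qquad(\nu\in\Lambda_M,\ g\in G).
\end{equation}
The action $I_\chi$ of $G$ is by right translation.

Keep $\mu$, $t$ and $J$ as in Section \ref{subsec:lemmas}, and put $\mathbbm{1}_\mu:=\vol(J)^{-1}\mathbbm{1}_{JtJ}$.
The operator $\mcT:=I_\chi(\mathbbm{1}_\mu)$ acts on $V_\chi^J$ by
\[
(\mcT f)(g)=\sum_{x\in JtJ/J}f(gx).
\]
For $w\in W$, (S3) gives $P\cap wJw^{-1}\subset P\cap K\subset M_1N$.
Hence there is a unique $f_w\in V_\chi^J$ with support $PwJ$ and $f_w(w)=1$.
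By (S3) again, every double coset in $P\backslash G/J$ is represented by some $w\in W$.
As $w$ runs over a set of such representatives, the $f_w$ form a basis of $V_\chi^J$, and the coordinates of $f$ in this basis are the values $f(w)$.

\begin{prop}\label{prop:diagonal}
For all $w\in W$ and $n\geq1$, we have
\[
(\mcT^nf_w)(w)=\bigl(q^{\langle\rho,\mu\rangle}\chi(w\mu)\bigr)^n.
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:factor} (1) gives $JtJ=U^{(0)}HtJ=U^{(0)}tJ=tU^{(1)}J$.
Since $U^{(1)}\cap J=U^{(0)}$, we obtain a bijection
\begin{equation}\label{eq:cosets}
U^{(1)}/U^{(0)}\longrightarrow JtJ/J,\qquad x\longmapsto txJ.
\end{equation}
This proves the case $n=1$ of the formula
\begin{equation}\label{eq:power}
(\mcT^nf)(g)=\sum_{u\in U^{(n)}/U^{(0)}}f(gt^nu)\qquad(f\in V_\chi^J).
\end{equation}
The general case follows by induction.
Indeed, $tx\cdot t^nu=t^{n+1}(t^{-n}xt^n)u$, and $t^{-n}xt^n$ runs over $U^{(n+1)}/U^{(n)}$ as $x$ runs over $U^{(1)}/U^{(0)}$.

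Take $f=f_w$ and $g=w$ in \eqref{eq:power}.
Since $wtw^{-1}$ is a lift of $w\mu$, \eqref{eq:induction} gives
\[
(\mcT^nf_w)(w)=\bigl(q^{-\langle\rho,w\mu\rangle}\chi(w\mu)\bigr)^n\sum_{u\in U^{(n)}/U^{(0)}}f_w(wu).
\]
If $u\in Y_wU^{(0)}$, then $wu\in NwJ$ and $f_w(wu)=1$.
Otherwise $f_w(wu)=0$ by Lemma \ref{lem:factor} (2).
So the sum is the number of cosets in $U^{(n)}/U^{(0)}$ that meet $Y_w$, namely $[Y_w\cap U^{(n)}:Y_w\cap U^{(0)}]$.
By Lemma \ref{lem:index}, this equals $q^{n\langle\rho,\mu+w\mu\rangle}$.
\end{proof}

\subsection{The characteristic polynomial}\label{subsec:charpoly}

\begin{cor}\label{cor:charpoly}
The only dominant element of the orbit $W\mu\subset\Lambda_M$ is $\mu$, and
\[
\det\bigl(1-Xq^{-\langle\rho,\mu\rangle}I_\chi(\mathbbm{1}_\mu)\,\big\vert\,V_\chi^{J_\mu}\bigr)
=\prod_{\nu\in W\mu}\bigl(1-X\chi(\nu)\bigr).
\]
\end{cor}

\begin{proof}
We claim that the following conditions on $w,w'\in W$ are equivalent:
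\[
\text{(a) } PwJ=Pw'J,\qquad
\text{(b) } w\mu=w'\mu,\qquad
\text{(c) } w\bar\mu=w'\bar\mu.
\]
Assume (a).
Then $f_{w'}$ is a multiple of $f_w$, and the ratio $(\mcT f_w)/f_w$ is constant on $PwJ$.
Hence $(\mcT f_w)(w)=(\mcT f_{w'})(w')$, and Proposition \ref{prop:diagonal} gives $\chi(w\mu)=\chi(w'\mu)$.
This holds for every character $\chi$ of $\Lambda_M$, so (b) follows.
Clearly (b) implies (c).
If (c) holds, then by (S4) $w^{-1}w'$ is a product of reflections $s_\alpha$ with $\langle\alpha,\mu\rangle=0$.
These have representatives in $J$ by (S1), which gives (a).

If $w\mu$ is dominant, then $w\bar\mu=\bar\mu$ by (S4), so $w\mu=\mu$ by the claim.
The claim also identifies $P\backslash G/J$ with $W\mu$.
Summing the diagonal entries found in Proposition \ref{prop:diagonal}, we get
\[
\tr(\mcT^n\mid V_\chi^J)=\sum_{\nu\in W\mu}\bigl(q^{\langle\rho,\mu\rangle}\chi(\nu)\bigr)^n\qquad(n\geq1).
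\]
Now apply \eqref{eq:newton}.
\end{proof}

\subsection{The normalizing operator}\label{subsec:A}

This subsection serves only to match our normalization with the one in \cite[Theorem 4.8]{OST}.
The Hecke operators in that theorem belong to a quasi-split group, so assume here that $\G$ is quasi-split.

In place of the scalar $q^{-\langle\rho,\mu\rangle}$, that theorem uses an operator $A_\mu$ on $V_\chi^{J_\mu}$.
By definition, $A_\mu$ is diagonal in a certain basis, and its diagonal entries have the form $q(w,\mu)^{-1}$ with $w\in W$, where
\[
q(w,\mu):=q^{\langle\rho^\nr,\mu\rangle+\langle\rho-\rho^\nr,w\mu\rangle}.
\]
Here $\rho^\nr$ is half the sum of the positive roots of the reduced root system attached to the affine roots of $\G$ over the completed maximal unramified extension of $F$.
Let $\ell^\nr$ be the length function on the Iwahori--Weyl group over that field.
For dominant $\nu\in\Lambda_M$, one has $\#(I\ul\nu I/I)=q^{\ell^\nr(\nu)}$ by \cite[Proposition 1.11]{Ric} and $\ell^\nr(\nu)=2\langle\rho^\nr,\nu\rangle$ by \cite[1.4 (f)]{Lus}.

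\begin{lem}\label{lem:A}
The operator $A_\mu$ is the scalar $q^{-\langle\rho,\mu\rangle}$.
\end{lem}

\begin{proof}
Let $\nu\in\Lambda_M$ satisfy $\langle\alpha,\nu\rangle>0$ for all $\alpha\in\Phi^+$, so that $J_\nu=I$.
Apply \eqref{eq:cosets} and Lemma \ref{lem:index} to $\nu$, with $w=1$ and $n=1$.
This gives $\#(I\ul\nu I/I)=q^{2\langle\rho,\nu\rangle}$, hence $\langle\rho^\nr,\nu\rangle=\langle\rho,\nu\rangle$.
Such elements $\nu$ generate $\Lambda_M$, so the last equality holds on all of $\Lambda_M$.
Thus $q(w,\mu)=q^{\langle\rho,\mu\rangle}$ for every $w$.
\end{proof}

\section{Application to the local $L$-functions}\label{sec:L}

\subsection{Satake parameters}\label{subsec:Satake}

Let $\G$ again be arbitrary, and let $\G^*$ be its quasi-split inner form.
Make the choices of Section \ref{subsec:structure} for $\G^*$, and write $\bfT^*$, $\bfB^*$, $W^*$, $\rho^*$ for the resulting $\bfM$, $\bfP$, $W$, $\rho$.
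The two groups have the same $L$-group ${}^L\G=\hat\G\rtimes W_F$, where $W_F$ preserves a pinning of $\hat\G$ with maximal torus $\hat\bfT^*$.
Put
\[
D:=(\hat\bfT^*)^{I_F},\qquad\text{so that}\qquad\Lambda_{T^*}=X^*(D)^{\Frob}.
\]

Let $\pi$ be an irreducible smooth representation of $G$ with a nonzero vector fixed by a parahoric subgroup; equivalently, $\pi^I\neq0$.
Then $\pi$ is a subquotient of $V_\chi$ for a weakly unramified $\chi$, unique up to $W$ \cite[Section 11.5]{Hai14}.

We recall Haines's definition \cite{Hai15} of the Satake parameter of $\pi$.
The characters of $\Lambda_M$ and of $\Lambda_{T^*}$ are the points of $(Z(\hat\bfM)^{I_F})_{\Frob}$ and of $D_{\Frob}$, respectively.
The inner twisting gives an equivariant embedding $\hat\psi_0\colon Z(\hat\bfM)\hookrightarrow\hat\bfT^*$.
With $\delta$ denoting modulus characters, put
\[
\chi^*:=\delta_{B^*}^{-1/2}\cdot\hat\psi_0(\delta_P^{1/2}\chi).
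\]
This is a weakly unramified character of $T^*$, equal to $\chi$ when $\G=\G^*$.
The Satake parameter $s(\pi)$ is the $\hat\G^{I_F}$-conjugacy class of $z\rtimes\Frob$, where $z\in D$ is a lift of $\chi^*$.
Being a lift means that
\begin{equation}\label{eq:z}
\lambda(z)=\chi^*(\lambda)\qquad\text{for all }\lambda\in\Lambda_{T^*},
\end{equation}
and this is the only property of $z$ that we use.

\subsection{The formula for the $L$-function}\label{subsec:L}

Let $(r,V)$ be a finite-dimensional continuous representation of ${}^L\G$ that is algebraic on $\hat\G$, and put $E:=V^{I_F}$.
The semisimple local $L$-function is
\[
L_{\mathrm{ss}}(s,\pi,r):=\det\bigl(1-q^{-s}r(z\rtimes\Frob)\,\big\vert\,E\bigr)^{-1}.
\]
When $\G$ and $\pi$ are unramified, it is the usual $L(s,\pi,r)$.

Decompose $E=\bigoplus_{\eta\in X^*(D)}E_\eta$ into weight spaces for the diagonalizable group $D$.
The operator $\phi:=r(1\rtimes\Frob)$ maps $E_\eta$ onto $E_{\Frob(\eta)}$.
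For $\lambda\in\Lambda_{T^*}$ and $l\geq1$, consider the Frobenius orbits of weights that have $l$ elements and sum $\lambda$.
Let $E_{\lambda,l}$ be the sum of the $E_\eta$ over all $\eta$ in these orbits.
Let $E'_{\lambda,l}$ be the sum over one chosen $\eta$ from each of them.
Then
\begin{equation}\label{eq:cyclic}
E=\bigoplus_{(\lambda,l)\in\mcI}E_{\lambda,l},\qquad
E_{\lambda,l}=\bigoplus_{i=0}^{l-1}\phi^i(E'_{\lambda,l}),
\end{equation}
where $\mcI$ is the set of pairs with $E_{\lambda,l}\neq0$.
Let $\mcI^+\subset\mcI$ consist of the pairs with $\lambda$ dominant.
Let $C_{\lambda,l}$ be the multiset of eigenvalues of $\phi^l$ on $E'_{\lambda,l}$.
The eigenvalues of $\phi^l$ on $E_{\lambda,l}$ form $l$ copies of $C_{\lambda,l}$, so $C_{\lambda,l}$ is independent of the choices.

\begin{thm}[{\cite[Theorem 4.8]{OST}}]\label{thm:L}
For all $\G$, $\pi$, $\chi$ and $r$ as above, we have
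\[
L_{\mathrm{ss}}(s,\pi,r)=\prod_{(\lambda,l)\in\mcI^+}\ \prod_{c\in C_{\lambda,l}}
\det\bigl(1-q^{-ls}c\,A_\lambda\circ I_{\chi^*}(\mathbbm{1}_\lambda)\,\big\vert\,V_{\chi^*}^{J_\lambda}\bigr)^{-1}.
\]
Here $V_{\chi^*}$, $J_\lambda$ and $\mathbbm{1}_\lambda$ are formed for $\G^*$, and $A_\lambda=q^{-\langle\rho^*,\lambda\rangle}$ by Lemma \ref{lem:A}.
\end{thm}

\begin{proof}
Put $\gamma:=r(z\rtimes\Frob)=r(z)\phi$.
It permutes the $l$ summands of $E_{\lambda,l}$ in \eqref{eq:cyclic} cyclically, so $\gamma^n$ has trace zero on $E_{\lambda,l}$ unless $l$ divides $n$.
On $E_{\lambda,l}$ we have, by \eqref{eq:z},
\[
\gamma^l=r\bigl(z\cdot\Frob(z)\cdots\Frob^{l-1}(z)\bigr)\phi^l=\lambda(z)\phi^l=\chi^*(\lambda)\phi^l.
\]
Hence $\tr(\gamma^{kl}\mid E_{\lambda,l})=l\sum_{c\in C_{\lambda,l}}(c\chi^*(\lambda))^k$ for $k\geq1$, and \eqref{eq:newton} gives
\begin{equation}\label{eq:dual}
L_{\mathrm{ss}}(s,\pi,r)^{-1}=\prod_{(\lambda,l)\in\mcI}\ \prod_{c\in C_{\lambda,l}}\bigl(1-q^{-ls}c\,\chi^*(\lambda)\bigr).
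\end{equation}

Next we check that $\mcI$ and $C_{\lambda,l}$ are invariant under $W^*$.
As $\G^*$ is quasi-split, $W^*$ is the group of $W_F$-fixed elements in the Weyl group of $(\hat\G,\hat\bfT^*)$, compatibly with the actions on $\Lambda_{T^*}$ (cf.\ \cite[Section 6.1]{Bor79}).
The pinning lifts each simple reflection to $\hat\G$.
The product $n_w$ of these lifts along a reduced word for $w$ depends only on $w$ \cite[9.3.2 and 9.3.3]{Spr}.
Since $W_F$ preserves the pinning, it fixes $n_w$ for every $w\in W^*$.
Thus $r(n_w)$ preserves $E$, commutes with $\phi$, and maps $E_{\lambda,l}$ onto $E_{w\lambda,l}$.
It follows that $\mcI$ is $W^*$-stable and that $C_{w\lambda,l}=C_{\lambda,l}$.

Each $W^*$-orbit in $\Lambda_{T^*}$ has exactly one dominant element, by (S4) and Corollary \ref{cor:charpoly}.
So \eqref{eq:dual} becomes
\[
L_{\mathrm{ss}}(s,\pi,r)^{-1}=\prod_{(\lambda,l)\in\mcI^+}\ \prod_{c\in C_{\lambda,l}}\ \prod_{\nu\in W^*\lambda}\bigl(1-q^{-ls}c\,\chi^*(\nu)\bigr).
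\]
Corollary \ref{cor:charpoly} for $(\G^*,\chi^*,\lambda)$, with $X=q^{-ls}c$, identifies the innermost product with the determinant in the statement.
\end{proof}

\begin{rem}\label{rem:split}
Suppose that $\G$ is split and $r$ is trivial on $W_F$.
Then $\phi=1$, the set $\mcI^+$ is $\mcP^+(r)\times\{1\}$, and $C_{\mu,1}$ consists of $m_\mu$ copies of $1$.
This gives Theorem \ref{thm:intro}.
In this case the theorem is also immediate from Corollary \ref{cor:charpoly}, since $L(s,\pi,r)^{-1}=\prod_\nu(1-q^{-s}\chi(\nu))^{m_\nu}$ and $m_{w\nu}=m_\nu$.
\end{rem}

\section{An example: the case of $\GL_d$}\label{sec:example}

We illustrate the count for $\G=\GL_d$, with the upper triangular Borel subgroup, $t=\diag(\varpi,1,\ldots,1)$ and $\chi=\chi_1\otimes\cdots\otimes\chi_d$.
The entries $(1,j)$ with $j\geq2$ identify $U$ with $F^{d-1}$ and $U^{(n)}$ with $(\mfp^{-n})^{d-1}$.

Let $w$ be a permutation with $w(1)=i$.
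Then $Y_w$ is spanned by the $d-i$ coordinates $j$ with $w(j)>i$.
So exactly $q^{n(d-i)}$ terms of \eqref{eq:power} contribute to $(\mcT^nf_w)(w)$, and each equals $(q^{-(d+1-2i)/2}\chi_i(\varpi))^n$.
The diagonal entry is therefore $(q^{(d-1)/2}\chi_i(\varpi))^n$.
For the unramified subquotient $\pi$ of $V_\chi$, we obtain
\[
\det\bigl(1-q^{-(s+(d-1)/2)}\mcT\,\big\vert\,V_\chi^J\bigr)^{-1}
=\prod_{i=1}^d\bigl(1-q^{-s}\chi_i(\varpi)\bigr)^{-1}=L(s,\pi,\Std).
\]

\end{document}
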